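\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
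\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Riemann--Hilbert for stable parabolic bundles]{The Riemann--Hilbert problem for stable parabolic principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monodromy representations of logarithmic connections on stable parabolic $G$-bundles will be determined, for any complex semisimple group $G$ and any punctured curve. They are exactly the representations admitting a stable filtration, and so include all the irreducible ones. This is a parabolic extension to arbitrary $G$ of the theorems of Bolibruch, Kostov and Esnault--Viehweg, with stability in place of semistability. We will also extend the Esnault--Viehweg theorem itself, without parabolic weights, to the symplectic and orthogonal groups.
\end{abstract}

\maketitle

\section{Introduction}

This article is about Hilbert's twenty-first problem for principal bundles on curves of arbitrary genus. Let $\Si$ be a compact connected Riemann surface of genus $g$ and let $D\subset\Si$ be a set of $s\ge1$ points. On the sphere the problem asks which representations $\rho$ of $\pi_1(\Si\setminus D)$ in $\GL_n(\IC)$ come from logarithmic connections on the trivial bundle. Bolibruch showed that some do not, and he and Kostov showed that the irreducible ones do \cite{AB,Kos}. Later Bolibruch weakened irreducibility to a stability condition on the connection \cite{Bol}.

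In higher genus there are too few connections on the trivial bundle, and one asks instead for a semistable bundle of degree zero (see for example the introduction of \cite{BHH}). Building on an argument of Gabber, Esnault and Viehweg \cite{EV} solved this for irreducible representations in $\GL_n(\IC)$. Again there are reducible counterexamples \cite{EH}.

The proof in \cite{EV} starts from a bundle of negative degree and enlarges it one step at a time, never creating a subbundle of positive degree. This has no evident meaning for a general group $G$, and to our knowledge the problem for $G$-bundles in positive genus has remained open. Moreover, even for vector bundles, that proof gives no control on whether the result is stable.

We will see that both difficulties can be overcome by allowing parabolic weights at the poles. The bundle can then be modified continuously, and its instability decreases at a definite rate until it becomes semistable. The main point is what happens next. If the set of semistable weights has positive codimension then the two sides of it are destabilised by opposite parabolic reductions. The residue theorem then imposes a linear relation on the exponents, and this relation is easy to avoid.

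\subsection*{Results}
Let $G$ be a connected complex semisimple group, with maximal torus $T$ and Borel subgroup $B\supset T$. (See Remark \ref{rmk:red} for reductive groups.) By a \emph{parabolic $G$-bundle} we mean a holomorphic $G$-bundle on $\Si$ together with, at each $x\in D$, a reduction of the fibre to $B$ and a weight $\theta_x$ in the open fundamental alcove. A logarithmic connection on it has at most simple poles, all in $D$, and its residues preserve these reductions. A representation $\rho:\pi_1(\Si\setminus D)\to G$ is \emph{irreducible} if its image lies in no proper parabolic subgroup.

\medskip
\noindent{\bf Theorem A} (Irreducible case).
{\em Any irreducible representation is the monodromy of a logarithmic connection on a stable parabolic $G$-bundle.}
\medskip

Note that it is the bundle which is stable, and not just the pair consisting of the bundle and the connection. The weights may be taken to be rational. Thus, say for $G$ simple and simply connected, the bundle also carries an irreducible flat unitary connection \cite{MS,TW}, and the connection with monodromy $\rho$ is the sum of this and a logarithmic Higgs field.

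Irreducibility is not necessary, and the exact condition can be stated in terms of $\rho$ alone. A \emph{filtration} of $\rho$ is a choice, for each $x\in D$, of a weighted parabolic subgroup containing the local monodromy $M_x$ \cite{Sim,Boa}. It is \emph{stable} if each maximal parabolic subgroup containing the image of $\rho$ has negative degree (see Section \ref{sn:defs}). This condition is vacuous if $\rho$ is irreducible.

\medskip
\noindent{\bf Theorem B} (General case).
{\em A representation is the monodromy of a logarithmic connection on a stable parabolic $G$-bundle if and only if it admits a stable filtration. In this case the weights may be chosen rational, and the topological type of the bundle may be prescribed.}
\medskip

This is our main theorem, and it contains Theorem A. For example the trivial representation in $\SL_2(\IC)$ admits a stable filtration if $s\ge3$. On the other hand a representation in $B$ with all the $M_x$ regular unipotent admits none.

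The proof is uniform in $\rho$. Define the \emph{exponents} of a connection on a parabolic bundle to be the images of its residues in $\lb/[\lb,\lb]\cong\lt$.

\medskip
\noindent{\bf Corollary C}.
{\em Fix the conjugacy classes of the local monodromies. Then finitely many choices of weights and exponents suffice in Theorem A, for all the irreducible representations with these local monodromies.}
\medskip

Finally we can ask what remains if the weights are discarded.

\medskip
\noindent{\bf Theorem D} (Unweighted case).
{\em Suppose $\rho$ admits a stable filtration.

1) It is the monodromy of a logarithmic connection on a topologically trivial $G$-bundle $E$ such that each subbundle of $\ad E$ has slope at most one.

2) If $G$ is $\SL_n(\IC)$, $\Sp_{2n}(\IC)$ or $\SO_n(\IC)$ then it is the monodromy of a logarithmic connection on a semistable $G$-bundle.

\noindent If $\rho$ is irreducible then, in both statements, the logarithmic extension may be prescribed at all but one of the poles.}
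\medskip

For irreducible representations in $\SL_n(\IC)$, part 2) is the theorem of \cite{EV}. We do not prove part 2) for the spin groups or the exceptional groups.

\medskip
Section \ref{sn:defs} collects the definitions and the known results that we need. Section \ref{sn:vary} studies how instability depends on the weights, and Section \ref{sn:main} proves Theorem B and Corollary C. Theorem D is deduced in Section \ref{sn:round}. We end with some questions, and an appendix containing the proofs of two elementary lemmas.

\section{Basic definitions}\label{sn:defs}

Write $\lt\subset\lb\subset\g$ for the Lie algebras, $W$ for the Weyl group and $X_*\subset\lt_\IR$ for the cocharacter lattice of $T$ and its real span. We give $\lt_\IR$ the Killing form $(\xi,\eta)=\sum_\al\al(\xi)\al(\eta)$, and $\lt_\IR^D$ the product Euclidean norm $\|\cdot\|$. The open alcoves are the components of the complement of the hyperplanes $\al(\theta)\in\IZ$. The fundamental one is given by $0<\al(\theta)<1$ for all positive roots $\al$. For $\phi\in\lt_\IR$ let $P_\phi\supset T$ be the parabolic subgroup whose roots are those with $\al(\phi)\ge0$. Maximal parabolic subgroups are understood to be proper. Set
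$$\kappa=\max(0,\,2g-2+s)$$
and let $\delta$ be the length of the sum of the fundamental coweights.

\subsection*{Weighted bundles}
Fix a local coordinate $z$ at each point of $D$. Put $K=\IC(\!(z)\!)$ and let $\cM$ be the field of meromorphic functions on $\Si$. Let $E$ be a $G$-bundle on $\Si$ with a chosen holomorphic frame near each $x\in D$. For a representation $V=\bigoplus V_\mu$ of $G$, let $V_E$ be the $\cM$-vector space of meromorphic sections of the associated vector bundle.

Now choose any $\theta=(\theta_x)\in\lt_\IR^D$, not necessarily in the fundamental alcove. Given a nonzero $u\in V_E$, let $v_y(u)$ be its order of vanishing at $y\notin D$. At $x\in D$ expand $u=\sum z^ju_{j\mu}$ with $u_{j\mu}\in V_\mu$, and set
$$v_x(u)=v_x^\theta(u)=\min\{\,j+\mu(\theta_x)\ :\ u_{j\mu}\ne0\,\}.$$
The terms attaining this minimum will be called the \emph{leading terms} of $u$ at $x$, and the others the \emph{higher terms}. If $U\subset V_E$ is a subspace of rank $k$ and $u$ spans $\Lambda^kU\subset(\Lambda^kV)_E$, define
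$$\deg_\theta U=\sum_{y\in\Si}v_y(u).$$
The valuations $v_x$ make the associated vector bundle into a filtered bundle in the sense of \cite{Sim}, and $\deg_\theta U$ is the usual parabolic degree of the subbundle determined by $U$. Note that $\deg_\theta V_E=0$, since $G$ is semisimple.

A parabolic $G$-bundle gives such data, on choosing frames adapted to the reductions to $B$. It is \emph{stable} if $\deg_\theta\n<0$ whenever $\n\subset\g_E$ is the nilradical of a reduction of $E$ to a maximal parabolic subgroup. This is the usual definition (cf.\ \cite{TW}), since $\Lambda^{\rm top}\n$ corresponds to a positive multiple of a fundamental weight.

Directly from the definition, for $U\subset\g_E$ of rank $k$ we have
\begin{equation}\label{eq:min}
\deg_\theta U=\min_{\mu}\Bigl(n_\mu+\sum_{x\in D}\mu_x(\theta_x)\Bigr),\qquad n_\mu\in\IZ\cup\{\infty\},
\end{equation}
where $\mu=(\mu_x)$ runs over the tuples of weights of $\Lambda^k\g$. Thus $\deg_\theta U$ is a concave function of $\theta$, and it is Lipschitz with a constant independent of $U$. The set of semistable weights is
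$$\cS=\{\theta\in\lt_\IR^D\ :\ \deg_\theta U\le0\text{ for all }U\subset\g_E\}.$$
The following will be proved in the appendix.

\begin{lem}\label{lem:finite}
Let $\Omega\subset\lt_\IR^D$ be bounded and let $c\in\IR$. Only finitely many functions on $\Omega$ are of the form $\theta\mapsto\deg_\theta U$, with $U\subset\g_E$, and exceed $c$ somewhere. In particular $\cS$ is locally a finite union of closed convex polyhedra.
\end{lem}

\subsection*{Canonical reductions}
A meromorphic trivialisation of $E$ and an element $\xi\in\lt_\IR$ determine filtrations
$$F^{\ge a}V_E=\bigoplus_{\mu(\xi)\ge a}V_\mu\otimes\cM$$
of all the spaces $V_E$. We will call $F$ a \emph{$G$-filtration of type $\xi$}. The nilradicals of parabolic reductions are the spaces $F^{>0}\g_E$. We need the following standard fact.

\medskip
\noindent(HN)\ \ {\em For each $\theta$ there is a $G$-filtration $F$, of dominant type, such that for every $V$ it induces the Harder--Narasimhan filtration of $V_E$, indexed by slopes.}
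\medskip

Indeed tensor products of semistable filtered bundles are semistable, by the Mehta--Seshadri theorem (\cite{MS}, and \cite{Sim} for real weights). So the Harder--Narasimhan filtrations form a filtration of the fibre functor $V\mapsto V_E$. Any such filtration is given by a real cocharacter (\cite{Saa} Chapter IV, \cite{Cor}).

Let $m(\theta)=|\xi|$ be the length of the type of this filtration. Thus $m(\theta)^2$ is the sum of the squares of the Harder--Narasimhan slopes of $\g_E$, counted with multiplicity. These slopes are Lipschitz in $\theta$, since the degrees \eqref{eq:min} are uniformly so. Hence $m$ is continuous, and its zero set is $\cS$.

For any $G$-filtration $F$, let $a_1>\dots>a_l$ be its jumps on $\g_E$, write $F_i=F^{\ge a_i}\g_E$ and $F_0=0$, and define
\begin{equation}\label{eq:degF}
\deg_\theta F=\sum_{i=1}^l a_i(\deg_\theta F_i-\deg_\theta F_{i-1})=\sum_{i=1}^{l-1}(a_i-a_{i+1})\deg_\theta F_i.
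\end{equation}
This is concave in $\theta$. It equals $m(\theta)^2$ if $F$ is the filtration in (HN).

\begin{lem}\label{lem:affine}
Let $F$ be a $G$-filtration of type $\xi$, and choose a closed alcove for each $x\in D$. Then there are elements $\xi_x\in W\xi$ with the following property. If $u$ spans the top exterior power of $F^{\ge a}\g_E$ then, for $\theta_x$ in the chosen alcove,
$$v_x^\theta(u)=\text{\rm const}+\sum_{\al(\xi_x)\ge a}\al(\theta_x).$$
Consequently $\deg_\theta F=\text{\rm const}+\sum_x(\xi_x,\theta_x)$ on the product of the alcoves.
\end{lem}
\begin{proof}
We may suppose $\xi$ is dominant. In the frame at $x$, the filtration $F$ is a translate by an element of $G(K)$ of the standard filtration of type $\xi$, and the latter is preserved by $B(K)$. Let $I\subset G(K)$ be the Iwahori subgroup of the alcove. It preserves $v_x^\theta$ for all $\theta_x$ in the closed alcove, and $G(K)=\bigcup_{w\in W}IwB(K)$ by the Iwasawa and Bruhat decompositions. So $F$ is the translate by some $h\in I$ of the standard filtration of type $\xi_x=w\xi$. Then $u=f\cdot he$, where $f\in K^*$ and $e$ is a constant vector of weight $\sum_{\al(\xi_x)\ge a}\al$. This gives the first formula. Substituting it in \eqref{eq:degF} gives the second.
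\end{proof}

\subsection*{Connections and filtrations}
Let $\nabla$ be a meromorphic connection on $E$ with poles in $D$, and write it as $d-A\,dz/z$ in the frame at $x$. We say it is \emph{compatible with $\theta$} if $v_x^\theta(A)\ge0$ for all $x\in D$. If $\theta_x$ is in the open fundamental alcove this says that $A$ is holomorphic and $A(0)\in\lb$. The connection is in \emph{normal form} at $x$ if
\begin{equation}\label{eq:nf}
A=\tau_x+\si_x+\sum_\al z^{\al(\tau_x)}N_\al,\qquad\tau_x\in\lt_\IR,\quad\si_x\in i\lt_\IR,\quad N_\al\in\g_\al,
\end{equation}
where $N=\sum N_\al$ is nilpotent and $N_\al=0$ unless $\al(\tau_x+\si_x)\in\IZ$. Then $z^{\tau_x+\si_x}z^N$ is a fundamental solution, and its monodromy has Jordan decomposition $e^{2\pi i(\tau_x+\si_x)}e^{2\pi iN}$. We will always write
$$\phi_x=\tau_x+\theta_x.$$
The term $z^{\al(\tau_x)}N_\al$ has valuation $\al(\phi_x)$, so compatibility means that this monodromy is in $P_{\phi_x}$. This local dictionary is due to Simpson \cite{Sim} for vector bundles and to Boalch \cite{Boa} in general. We will use the following case of the normalisation in Section 3 of \cite{Boa}: if $\theta_x$ is in the open fundamental alcove, then any compatible connection can be put in normal form by a holomorphic change of frame whose value at $x$ is in $B$.

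Fix a base point and paths from it to the punctures, so that a representation $\rho$ has local monodromies $M_x\in G$. Concretely, a \emph{filtration} of $\rho$ is given by pairs $(h_x,\phi_x)\in G\times\lt_\IR$ such that $h_x^{-1}M_xh_x\in P_{\phi_x}$. The degree of a $\rho$-invariant line $\IC e\subset V$ is
\begin{equation}\label{eq:betti}
\sum_{x\in D}\min\{\,\mu(\phi_x)\ :\ h_x^{-1}e\text{ has a nonzero component in }V_\mu\,\}.
\end{equation}
This is unchanged if $h_x$ is multiplied on the right by an element of $P_{\phi_x}$. The filtration is \emph{stable} if $\Lambda^{\rm top}\n$ has negative degree whenever $\n\subset\g$ is the nilradical of a maximal parabolic subgroup containing the image of $\rho$.

A connection in normal form, compatible with $\theta$, determines a filtration of its monodromy. Namely $h_x$ is obtained by continuing $z^{\tau_x+\si_x}z^N$ to the base point, and $\phi=\tau+\theta$. The next lemma is essentially in \cite{Sim}.

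\begin{lem}\label{lem:degrees}
In this situation each $\rho$-invariant line $\IC e\subset V$ determines a $\nabla$-invariant line $\ell\subset V_E$, and $\deg_\theta\ell$ equals \eqref{eq:betti}.
\end{lem}
\begin{proof}
Write $h_x^{-1}e=\sum e_\mu$. This vector is killed by $N$ and is an eigenvector of $e^{2\pi i(\tau_x+\si_x)}$. The corresponding horizontal section is therefore $\sum z^{\mu(\tau_x+\si_x)}e_\mu$, and the exponents that occur are congruent modulo $\IZ$. So the flat line subbundle extends across $D$.

Let $u$ be a nonzero meromorphic section of it and write $\nabla u=\omega u$. Then $v_y(u)=\Res_y\omega$ for $y\notin D$, whereas
$$v_x(u)=\re\Res_x\omega+\min\{\mu(\tau_x)+\mu(\theta_x):e_\mu\ne0\}$$
for $x\in D$. Now apply the residue theorem.
\end{proof}

\section{Varying the weights}\label{sn:vary}

First we will show that the instability $m$ controls the distance to $\cS$. No connection is involved here. (There is a related result for Euclidean lattices, on diagonal orbits meeting the semistable locus, in \cite{SW}.)

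\begin{prop}\label{prop:descent}
Let $J\subset D$ be nonempty and let $\theta\in\lt_\IR^D$. Then there is $\theta'\in\cS$ such that $\theta'_x=\theta_x$ for $x\notin J$ and
$$\|\theta'-\theta\|\le m(\theta)/\sqrt{|J|}.$$
\end{prop}
\begin{proof}
Suppose $m=m(\theta)>0$ and let $F$ be the filtration in (HN). We claim that if $\|\theta'-\theta\|=O(\eps)$ then
\begin{equation}\label{eq:first}
m(\theta')^2=m^2+2(\deg_{\theta'}F-\deg_\theta F)+O(\eps^2).
\end{equation}
If $a_i>a>a_{i+1}$ then $F_i$ is the unique subspace $U\subset\g_E$ maximising $\deg_\theta U-a\rk U$. By Lemma \ref{lem:finite} it is still the unique maximiser for $\theta'$ near $\theta$. So the Harder--Narasimhan filtration at $\theta'$ refines $F$.

Let $r_i$ be the rank of $F_i/F_{i-1}$ and let $d_i'$ be its degree at $\theta'$. The new slopes in this piece are of the form $a_i+O(\eps)$ and their sum is $d_i'$. Hence the sum of their squares is
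$$r_ia_i^2+2a_i(d_i'-r_ia_i)+O(\eps^2).$$
Summing over $i$ yields \eqref{eq:first}.

Now choose closed alcoves containing the $\theta_x$ and take $\xi_x$ as in Lemma \ref{lem:affine}, so that $|\xi_x|=m$. A concave function which agrees with an affine function on an open set is everywhere bounded above by it. Thus
$$\deg_{\theta'}F-\deg_\theta F\le\sum_x(\xi_x,\theta'_x-\theta_x)$$
for all $\theta'$. Take $\theta'_x=\theta_x-\eps\xi_x/m$ for $x\in J$, leaving the other weights alone. Then
\begin{equation}\label{eq:step}
\|\theta'-\theta\|=\eps\sqrt{|J|},\qquad m(\theta')\le m(\theta)-\eps|J|+O(\eps^2).
\end{equation}

To conclude, fix $0<c<\sqrt{|J|}$ and minimise the proper continuous function $m(\theta')+c\|\theta'-\theta\|$ over the weights agreeing with $\theta$ outside $J$. If $m$ were positive at the minimum then a small step \eqref{eq:step} from there would decrease this function. So the minimum is attained in $\cS$, at a distance at most $m(\theta)/c$ from $\theta$. Since $\cS$ is closed we may let $c\to\sqrt{|J|}$.
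\end{proof}

Next we check that a stable connection cannot live on a very unstable bundle. This is a weighted form of a familiar estimate (cf.\ \cite{EV} Lemma 2.1). What matters is that the bound is independent of $\theta$.

\begin{lem}\label{lem:bound}
Let $\nabla$ be compatible with $\theta$. Suppose that $\deg_\theta\n\le0$ for the nilradical $\n$ of each $\nabla$-invariant reduction to a maximal parabolic subgroup. Then $m(\theta)\le\kappa\delta$.
\end{lem}
\begin{proof}
Let $\xi$ be the dominant type in (HN). The fundamental coweights have nonnegative inner products, so it suffices to show $\al(\xi)\le\kappa$ for each simple root $\al$. Suppose $\al(\xi)>0$.

Let $\chi$ be the sum of the roots in the nilradical of the standard maximal parabolic subgroup attached to $\al$. Let $V$ be the irreducible representation of highest weight $\chi$. Every other weight $\mu$ of $V$ has $\mu(\xi)\le\chi(\xi)-\al(\xi)$. Thus the Harder--Narasimhan filtration of $V_E$ starts with a line $\ell$ of degree $\chi(\xi)>0$, and any rank two subspace has degree at most $2\chi(\xi)-\al(\xi)$.

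The line $\ell$ is $\Lambda^{\rm top}\n$ for a reduction to a maximal parabolic subgroup, so by hypothesis it is not $\nabla$-invariant. Let $u$ span $\ell$ and write $\nabla u=u'\eta$, for a nonzero meromorphic one-form $\eta$. Then $u\wedge u'\ne0$. Since $\nabla$ is holomorphic away from $D$, and compatible with $\theta$ along $D$, we have
\begin{align*}
v_y(u\wedge u')+\ord_y\eta&\ge2v_y(u)\qquad(y\notin D),\\
v_x(u\wedge u')+\ord_x\eta+1&\ge2v_x(u)\qquad(x\in D).
\end{align*}
So $u$ and $u'$ span a subspace of degree at least $2\chi(\xi)-(2g-2+s)$. Hence $\al(\xi)\le 2g-2+s$.
\end{proof}

\section{Main existence theorem}\label{sn:main}

We now turn to the passage from semistability to stability. For a nonzero $\nu\in\lt_\IR$ write
$$\chi_\nu=\sum_{\al(\nu)>0}\al.$$
There are only finitely many such characters, and none is zero since $\chi_\nu(\nu)>0$. We will say that $\phi\in\lt_\IR^D$ is \emph{generic} if
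$$\sum_{x\in D}\chi_{\nu_x}(\phi_x)\ne0$$
for all choices of nonzero elements $\nu_x\in\lt_\IR$. This excludes a finite number of linear hyperplanes. We say $\phi$ is \emph{strictly dominant} if $\al(\phi_x)>0$ for all $x$ and all positive roots $\al$.

\begin{prop}\label{prop:thick}
Suppose $E$ has a connection which is in normal form at each $x\in D$, with only positive roots occurring in \eqref{eq:nf}. Let $\Omega$ be an open set of weights $\theta$ for which $\phi=\tau+\theta$ is generic and strictly dominant. If $\cS$ meets $\Omega$ then so does the interior of $\cS$.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{lem:finite} there is then a point $\theta\in\cS\cap\Omega$ near which $\cS$ coincides with a proper affine subspace. Let $\nu=(\nu_x)$ be a unit normal vector to this subspace. Choose $\eps>0$ so small that both points $\theta\pm\eps\nu$ are at distance $\eps$ from $\cS$, and each of the segments $[\theta_x,\theta_x\pm\eps\nu_x]$ lies in a closed alcove.

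\medskip
{\bf Two opposite reductions.}\ \
Proposition \ref{prop:descent}, with $J=D$, shows that $m(\theta+\eps\nu)\ge\eps\sqrt s$. Let $F_+$ be the filtration (HN) at $\theta+\eps\nu$, rescaled so that its type has length one. Take $\xi_x$ as in Lemma \ref{lem:affine}, for alcoves containing the segments $[\theta_x,\theta_x+\eps\nu_x]$. As $\theta\in\cS$ we have $\deg_\theta F_+\le0$, and so
$$\eps\sqrt s\ \le\ m(\theta+\eps\nu)\ =\ \deg_\theta F_++\eps\sum_x(\xi_x,\nu_x)\ \le\ \eps\sqrt s$$
by the Cauchy--Schwarz inequality. Therefore equality holds throughout:
$$\deg_\theta F_+=0\qquad\text{and}\qquad\xi_x=\sqrt s\,\nu_x\quad\text{for all }x.$$
In particular no $\nu_x$ is zero. By \eqref{eq:degF} each step of $F_+$ has degree zero at $\theta$, and this applies to $U_+=F_+^{>0}\g_E$. Its rank $k$ is the number of roots which are positive on $\nu_x$, for any $x$. Replacing $\nu$ by $-\nu$ gives a second subspace $U_-$, also of rank $k$ and of degree zero at $\theta$.

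\medskip
{\bf Leading terms.}\ \
Let $u_\pm$ span $\Lambda^kU_\pm$ and write $\chi_x=\chi_{\nu_x}$. By Lemma \ref{lem:affine},
$$v_x^{\theta+\eps\nu}(u_+)=v_x^\theta(u_+)+\eps\chi_x(\nu_x).$$
So the weight $\mu$ of any leading term of $u_+$ (with respect to $\theta$) satisfies $\mu(\nu_x)\ge\chi_x(\nu_x)$. Up to scale the only weight vector in $\Lambda^k\g$ with this property is the product of the $k$ root vectors with $\al(\nu_x)>0$. Arguing similarly for $u_-$, we find that at $x$
\begin{equation}\label{eq:lead}
u_+=z^ae_++\text{higher terms},\qquad u_-=z^be_-+\text{higher terms},
\end{equation}
where $e_\pm$ has weight $\pm\chi_x$. Moreover $(e_+,e_-)\ne0$, for the pairing on $\Lambda^k\g$ induced by the Killing form.

Hence $f=(u_+,u_-)$ is a nonzero meromorphic function. At each point $y\in\Si$ we have $\ord_yf\ge v_y(u_+)+v_y(u_-)$. Both sides sum to zero over $\Si$, so equality holds at every point.

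\medskip
{\bf Residues.}\ \
As in the Atiyah--Weil criterion \cite{At}, we now apply the residue theorem, to the one-form
$$\omega=\frac{(\nabla u_+,u_-)}{(u_+,u_-)}.$$
Let $t$ be a coordinate at $y\notin D$. Then $u_\pm=t^{v_y(u_\pm)}u_\pm^0$, where $u^0_\pm$ are holomorphic and $(u_+^0,u_-^0)$ does not vanish at $y$. Thus $\Res_y\omega=v_y(u_+)$.

At $x\in D$ the operators $z\,d/dz$ and $\tau_x+\si_x$ multiply each term of the expansion of $u_+$ by a scalar. The operators $z^{\al(\tau_x)}N_\al$ raise valuations by at least $\al(\phi_x)>0$. So \eqref{eq:lead} gives
$$\Res_x\omega=a-\chi_x(\tau_x+\si_x)=v_x(u_+)-\chi_x(\phi_x)-\chi_x(\si_x).$$
Summing all the residues and taking real parts, we obtain
$$\sum_{x\in D}\chi_x(\phi_x)=\deg_\theta U_+=0.$$
This contradicts the genericity of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem B]
{\bf Necessity.}\ \
Given a logarithmic connection on a stable parabolic bundle, put it in normal form at each pole. This does not alter the valuations, and it determines a filtration of the monodromy $\rho$. Let $\n$ be the nilradical of a maximal parabolic subgroup containing the image of $\rho$. By Lemma \ref{lem:degrees} the flat reduction that it determines extends across $D$, and the degree of $\Lambda^{\rm top}\n$ is the parabolic degree of the corresponding nilradical in $\g_E$. This is negative, so the filtration is stable.

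\medskip
{\bf Choosing an extension.}\ \
Conversely let $(h_x,\phi_x)$ be a stable filtration of $\rho$. We may suppose each $\phi_x$ is dominant. After multiplying $h_x$ by an element of $P_{\phi_x}$ we may also suppose that $h_x^{-1}M_xh_x$ is in $B$ and has semisimple part in $T$. Write its Jordan decomposition as $e^{2\pi i(\tau_x+\si_x)}e^{2\pi iN}$. Then $N=\sum_{\al>0}N_\al$, with $N_\al=0$ unless $\al(\tau_x+\si_x)\in\IZ$. Use $h_x$ to glue the connection \eqref{eq:nf} on a disc to the flat bundle of $\rho$. This produces a bundle $E$ on $\Si$, with frames along $D$ and a meromorphic connection in normal form.

Keeping the $h_x$ fixed, any dominant $\phi$ defines a filtration of $\rho$. Let $\cC$ be the set of strictly dominant $\phi$ for which it is stable. Only finitely many functions of $\phi$ occur in \eqref{eq:betti} for a given $V$, and they are continuous and homogeneous. Thus $\cC$ is a nonempty open cone. By Lemmas \ref{lem:degrees} and \ref{lem:bound},
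\begin{equation}\label{eq:cone}
m(\phi-\tau)\le\kappa\delta\qquad\text{for all }\phi\in\cC.
\end{equation}

\medskip
{\bf Choosing the weights.}\ \
Take a generic $\phi^0\in\cC$. After scaling it up we may assume that the open ball of radius $\kappa\delta+1$ about $\phi^0$ consists of generic, strictly dominant elements. Let $\Omega$ be the translate of this ball by $-\tau$. By \eqref{eq:cone} and Proposition \ref{prop:descent} the set $\cS$ meets $\Omega$. By Proposition \ref{prop:thick} we can therefore choose a rational point $\theta\in\Omega$ in the interior of $\cS$, with each $\theta_x$ in an open alcove.

Let $\n\subset\g_E$ be the nilradical of any proper parabolic reduction. By Lemma \ref{lem:affine} its degree is an affine function of the weights near $\theta$, with linear part $(\chi_{\xi_x})_{x\in D}\ne0$. This function is nonpositive on a neighbourhood of $\theta$. Hence
\begin{equation}\label{eq:stable}
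\deg_\theta\n<0.
\end{equation}

\medskip
{\bf The parabolic bundle.}\ \
Choose $\la_x\in X_*$ and $w_x\in W$ so that $\theta'_x=w_x(\theta_x-\la_x)$ is in the open fundamental alcove. Change the frame at $x$ by the meromorphic gauge transformation $w_xz^{\la_x}$, and let $E'$ be the bundle for which the new frames are holomorphic. This transformation carries $v_x^\theta$ to $v_x^{\theta'}$. So $E'$, with weights $\theta'$, is a stable parabolic bundle by \eqref{eq:stable}.

The connection was compatible with $\theta$, since $\tau+\theta$ is dominant. The gauge transformation conjugates $A$ and adds the constant $w_x\la_x\in\lt$. Thus the connection is now compatible with $\theta'$, which means that it is logarithmic with residues in $\lb$.

Finally the topological types of $E$ and $E'$ differ by the class of $\sum\la_x$ in $\pi_1(G)$, the quotient of $X_*$ by the coroot lattice. The affine Weyl group is transitive on alcoves, so $\la_x$ may be chosen in any given class. Thus any topological type can be achieved.
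\end{proof}

\begin{proof}[Proof of Corollary C]
The semisimple part of $h_x^{-1}M_xh_x$ lies in a fixed $W$-orbit in $T$. So finitely many choices of $(\tau,\si)$ suffice, and we may fix one of them. For irreducible $\rho$ the cone $\cC$ consists of all the strictly dominant elements. Thus $\Omega$ may be chosen independently of $\rho$.

Consider the zero sets of all the nonconstant affine functions that could occur in \eqref{eq:min}, together with the walls of the alcoves. They form a locally finite hyperplane arrangement, independent of $\rho$, which cuts $\Omega$ into finitely many open regions. Choose a rational point in each region. For a given $\rho$, each region is either contained in $\cS$ or disjoint from it. So one of the chosen points can be used as $\theta$ in the proof above. The resulting weights and exponents are $w_x(\theta_x-\la_x)$ and $w_x(\tau_x+\si_x+\la_x)$, where $w_x$ and $\la_x$ may be chosen in terms of $\theta$ alone.
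\end{proof}

\begin{rmk}\label{rmk:red}
If $G$ is connected and reductive, call a filtration or a parabolic bundle stable when the induced object for the adjoint group is stable. Then Theorems A and B hold with the same proof. One constructs $E$ as a $G$-bundle, varies the weights for the adjoint group, and at the last step takes $\la_x$ in the cocharacter lattice of $G$. In particular they apply to $\GL_n(\IC)$.
\end{rmk}

\section{Removing the weights}\label{sn:round}

If all the $\theta_x$ lie in $X_*$ then the gauge transformations $z^{\theta_x}$ define an ordinary $G$-bundle $E(\theta)$, and $\deg_\theta$ is the ordinary degree. A connection compatible with $\theta$ is then just a logarithmic connection on $E(\theta)$. To prove Theorem D we will move a single weight into $\cS$ and then round it. We need the following step from the proof in \cite{EV}, which is reproved in the appendix.

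\begin{lem}\label{lem:elem}
Let $H$ be a vector bundle with no subsheaf of positive degree. Then $H$ has a largest subsheaf $Z$ of degree zero, possibly $Z=0$, and it is a subbundle. Let $b$ be a local section at $x$ with $b(x)\notin Z_x$. Then the bundle obtained from $H$ by adjoining $z^{-1}b$ also has no subsheaf of positive degree.
\end{lem}

\begin{proof}[Proof of Theorem D]
Construct $E$ and $\cC$ as in Section \ref{sn:main}, and fix $x\in D$. Choose $\theta^0\in X_*^D$ such that $\tau+\theta^0$ is in $\cC$ and is far from the walls of the dominant chamber. By \eqref{eq:cone} and Proposition \ref{prop:descent}, with $J=\{x\}$, there is a point $\theta\in\cS$ which differs from $\theta^0$ only at $x$, and by at most $\kappa\delta$.

In each case below we will replace $\theta_x$ by some $\la\in X_*$, at a distance bounded in terms of $G$. Then $\tau_x+\la$ is still dominant, so the connection on the resulting bundle is logarithmic.

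If $\rho$ is irreducible then Lemma \ref{lem:bound} only needs compatibility. So at the poles other than $x$ we may instead use any given logarithmic extension, with weight zero. This accounts for the last sentence of the theorem.

\medskip
{\bf General groups.}\ \
Choose $\la$ in the class that makes the bundle topologically trivial, and such that $|\al(\theta_x-\la)|\le1$ for all roots $\al$. Replacing $\theta_x$ by $\la$ changes the degree of a rank $k$ subspace of $\g_E$ by at most $k$. This proves 1).

\medskip
{\bf Special linear groups.}\ \
From now on let $V$ be the standard representation. Since $m(\theta)=0$, (HN) shows that $V_E$ is semistable at $\theta$. Let $H$ be the vector bundle of sections with nonnegative valuations. At $x$ it has the local basis $z^{-\lfloor\mu(\theta_x)\rfloor}e_\mu$, where the $e_\mu$ are a weight basis of $V$. The degree of any subbundle of $H$ is at most its parabolic degree. So $H$ has no subsheaf of positive degree.

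For $\SL_n(\IC)$ we argue as in \cite{EV}. If $\deg H<0$ then $Z\ne H$, so Lemma \ref{lem:elem} applies to one of the basis vectors. After fewer than $n$ such steps the degree is zero. The bundle is then semistable, and it corresponds to an element $\la\in X_*$.

\medskip
{\bf Symplectic and orthogonal groups.}\ \
Here the bilinear form is holomorphic on $H$. Apart from a possible vector of weight zero, the basis consists of mutually orthogonal pairs $b,b'$ of isotropic sections, with $(b,b')$ equal to $1$ or $z$. Suppose $(b,b')=z$. We claim that $b(x)$ and $b'(x)$ are not both in $Z_x$.

The form gives a morphism $Z\to Z^*$ between semistable bundles of degree zero. Such a morphism has constant rank. So its kernel is an isotropic subbundle $R$, whose fibre $R_x$ is the radical of $Z_x$. Now $(b,H)$ and $(b',H)$ lie in $z\cO$. Thus if $b(x)$ and $b'(x)$ were both in $Z_x$ they would be in $R_x$, and $R$ would have local sections $b+zc$ and $b'+zc'$, with $c,c'$ sections of $H$. But
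$$(b+zc,\,b'+zc')=z+O(z^2)\ne0,$$
and this proves the claim.

We can therefore apply Lemma \ref{lem:elem} to one of $b,b'$, after which this pair has product $1$. Treat the remaining pairs in the same way. At the end the form is nondegenerate and there is no subsheaf of positive degree, so the vector bundle is semistable of degree zero. It corresponds to an element $\la\in X_*$ obtained by rounding each coordinate of $\theta_x$ up or down. Since $V$ is faithful, (HN) shows that the $G$-bundle is semistable as well.
\end{proof}

\section{Further questions}

The obvious remaining question is whether part 2) of Theorem D holds for all $G$. By the argument above it would be enough to show that any point of $\cS$ lies within a bounded distance of a point of $\cS\cap X_*^D$. We do not know if this is true. Even for $\SO_n(\IC)$ our rounding does not control the second Stiefel--Whitney class, and this is why the spin groups are missing.

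It would also be interesting to have a version of Theorem B for irregular connections. Proposition \ref{prop:descent} is unaffected, and Lemma \ref{lem:bound} only requires $s$ to be replaced by the total order of the poles. However the higher terms in \eqref{eq:lead} will then contribute to the residues of $\omega$, so Proposition \ref{prop:thick} would need to be modified.

\appendix
\section{Remaining proofs}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
In \eqref{eq:min} there are only finitely many possible linear parts, and they are bounded on $\Omega$, say by $C$. The number $n=\min_\mu n_\mu$ is the ordinary degree of a subbundle of $\ad E$, and so is bounded above independently of $U$. It is greater than $c-C$ if the function exceeds $c$ somewhere. Terms with $n_\mu>n+2C$ never attain the minimum on $\Omega$. This leaves finitely many possibilities.

For the last statement take $c=0$, and note that each set $\{\theta:\deg_\theta U\le0\}$ is a finite union of sets defined by a single weak affine inequality.
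\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elem}]
If two subsheaves have degree zero then so does their sum, because their intersection has nonpositive degree. Saturation cannot lower the degree, so any subsheaf of degree zero is a subbundle. This gives $Z$.

Let $H'\supset H$ be the new bundle. The hypothesis on $b$ implies that $Z$ is still saturated in $H'$. Suppose $U\subset H'$ has positive degree. Then $U\cap H$ has degree at least $\deg U-1\ge0$, and so it lies in $Z$. Since $Z$ is saturated in $H'$ it follows that $U\subset Z\subset H$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~V. Anosov and A.~A. Bolibruch, \emph{The Riemann--Hilbert problem}, Aspects of Mathematics E22, Vieweg, 1994.

\bibitem{At} M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem{BHH} I.~Biswas, V.~Heu and J.~Hurtubise, \emph{Isomonodromic deformations of logarithmic connections and stability}, Math. Ann. \textbf{366} (2016), arXiv:1505.05327.

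\bibitem{Boa} P.~Boalch, \emph{Riemann--Hilbert for tame complex parahoric connections}, Transform. Groups \textbf{16} (2011), 27--50.

\bibitem{Bol} A.~A. Bolibruch, \emph{Stable vector bundles with logarithmic connections and the Riemann--Hilbert problem}, Dokl. Akad. Nauk \textbf{381} (2001).

\bibitem{Cor} C.~Cornut, \emph{Filtrations and buildings}, Mem. Amer. Math. Soc. \textbf{266} (2020).

\bibitem{EH} H.~Esnault and C.~Hertling, \emph{Semistable bundles on curves and reducible representations of the fundamental group}, Internat. J. Math. \textbf{12} (2001), arXiv:math/0101194.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Semistable bundles on curves and irreducible representations of the fundamental group}, Contemp. Math. \textbf{241} (1999), arXiv:math/9808001.

\bibitem{Kos} V.~P. Kostov, \emph{Fuchsian linear systems on $\IC P^1$ and the Riemann--Hilbert problem}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 143--148.

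\bibitem{MS} V.~B. Mehta and C.~S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem{Saa} N.~Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. 265, Springer, 1972.

\bibitem{SW} U.~Shapira and B.~Weiss, \emph{On stable lattices and the diagonal group}, arXiv:1309.4025.

\bibitem{Sim} C.~T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem{TW} C.~Teleman and C.~Woodward, \emph{Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants}, Ann. Inst. Fourier \textbf{53} (2003), 713--748.

\end{thebibliography}

\end{document}
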